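\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Thermodynamics beyond liftable measures]{Thermodynamics of Young's Diffeomorphisms Beyond Liftable Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pesin, Senti and Zhang showed that a Young diffeomorphism has a unique equilibrium measure $\mu_t$ for the geometric $t$-potential, $t_0<t<1$, among the measures that lift to its tower, provided the number of columns of height $n$ grows with an exponent $h$ smaller than the entropy of the SRB measure. We remove the restriction to liftable measures. Under the same hypotheses, every ergodic measure of entropy greater than $h$ that is homoclinically related to the SRB measure is liftable. We do not assume that it charges the base of the tower. Hence $\mu_t$ is the unique equilibrium measure on the whole homoclinic class. On surfaces, in class $C^{1+\beta}$, it is the unique equilibrium measure among all invariant measures on any transitive set carrying the SRB measure. We also treat H\"older potentials and towers with exponential tails. Examples show that the result on homoclinic classes fails when $h$ equals the entropy of the SRB measure, and that the result on surfaces fails in every higher dimension.
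\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold $M$. For an invariant measure $\mu$, let $\lambda^+(\mu)$ be the integral of the sum of the positive Lyapunov exponents. An \emph{equilibrium measure} for the geometric $t$-potential, within a given class of invariant probability measures, is a member of the class that maximizes
\[
h_\mu(f)-t\lambda^+(\mu).
\]
In the classical theory the class consists of all invariant measures on a transitive set. Tower constructions give access to the smaller class of \emph{liftable} measures, which depends on the choice of the tower.

Pesin, Senti and Zhang \cite{PSZ16} developed a thermodynamic formalism for liftable measures and applied it to the diffeomorphisms of Young \cite{You98}. Let $\mu_1$ be the SRB measure given by a Young tower, and let $h$ be the exponential growth rate of the number of columns of height $n$. They proved \cite[Theorem 7.1]{PSZ16} that if
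\begin{equation}\label{growth}
h<h_{\mu_1}(f),
\end{equation}
then for some $t_0<0$ and all $t_0<t<1$ there is a unique equilibrium measure $\mu_t$ among liftable measures. Under a further condition (L1) on the diameters of the levels of the tower, they enlarged the class to the measures of entropy greater than $h$ that charge the base. Chen, Wang and Zhang \cite{CWZ} replaced entropy by free energy and reached all measures that charge the base, assuming a generating partition compatible with the tower. See \cite{Kel89,Zwe05,PSZ08,Pin} for other liftability criteria and \cite{SZ19} for ergodic properties of $\mu_t$.

The results of \cite{PSZ16,CWZ} do not compare $\mu_t$ with measures that give zero weight to the base. The base of a Young tower is usually a Cantor set designed for the SRB measure, so these measures form a large class. For the Katok map \cite{PSZ19} and for H\'enon maps at the first bifurcation \cite{ST16} they were handled by arguments specific to those maps.

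In this paper we show that \eqref{growth} alone forces the relevant measures onto the tower. \emph{Every ergodic measure of entropy greater than $h$ that is homoclinically related to $\mu_1$ is liftable.} Neither (L1) nor positivity on the base is assumed. Consequently $\mu_t$ is the unique equilibrium measure on the whole homoclinic class of $\mu_1$ (Theorem~\ref{geometric}). This conclusion persists along any path of H\"older potentials on which the tower has a pressure gap at infinity (Theorem~\ref{thermo}). If the tower has an exponential tail, the conclusion holds for $t$ near $1$ without \eqref{growth}.

On surfaces we also remove the homoclinic relation. \emph{Under \eqref{growth}, $\mu_t$ is the unique equilibrium measure in the classical sense on every transitive set that carries $\mu_1$} (Theorem~\ref{surface}). This needs no smoothness beyond $C^{1+\beta}$.

Both results are sharp. An Anosov map of $\T^2$ can have a Young tower with $h=h_{\mu_1}(f)$ for which equilibrium measures among liftable measures exist for all $t<1$, yet none of them is a true equilibrium measure. In dimension three and higher, \eqref{growth} does not even make $\mu_0$ the unique measure of maximal entropy on $\supp\mu_1$.

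We rely on the symbolic dynamics of Sarig \cite{Sar13} and Ben Ovadia \cite{Ben18}, in the irreducible form due to Buzzi, Crovisier and Sarig \cite{BCS22}. It is known from this theory that a homoclinic class carries at most one equilibrium measure. Our contribution is that this measure exists and lives on the given tower, together with all measures of comparable free energy. We deduce that the class is strongly positively recurrent in the sense of \cite{BCS25}. That property was established for $C^\infty$ surface diffeomorphisms of positive entropy in \cite{BCS25} for the zero potential, and in \cite{LY} for H\"older potentials of small oscillation. Closest in spirit to our argument is its characterization in \cite{BCS25} by exponential tails, which starts from a measure already known to maximize entropy on the class.

To prove that a measure $\mu$ is liftable, we insert a $\mu$-typical orbit segment of length $n$ into a $\mu_1$-typical orbit. The resulting orbits are exponentially unlikely for $\mu_1$. Their distribution is nevertheless absolutely continuous with respect to $\mu_1$, so they lie on the tower. A counting argument of the kind used in \cite{PSZ16,CWZ} then shows that they visit the base with a definite frequency during the inserted segment.

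Section~\ref{s:towers} describes the towers, and Section~\ref{s:hyp} relates them to Pesin theory and homoclinic classes. We prove the liftability theorem in Section~\ref{s:lift} and draw its thermodynamic consequences in Section~\ref{s:thermo}. Section~\ref{s:surface} treats surfaces. Sections~\ref{s:ex1} and~\ref{s:ex2} contain the two examples.

\section{Young's diffeomorphisms and their towers}\label{s:towers}

Throughout, $f$ is a $C^{1+\beta}$ diffeomorphism of a closed Riemannian manifold $M$, with $0<\beta<1$. Ergodic measures are probability measures. Entropy is extended to finite invariant measures by $h_{c\mu}=ch_\mu$.

\subsection{Young structures}
A \emph{disk} is the image of a compact convex body under a $C^1$ embedding. Let $\Gamma^u$ and $\Gamma^s$ be two families of disks, of dimensions $d_u$ and $\dim M-d_u$, where $0<d_u<\dim M$. Each family consists of pairwise disjoint disks and is given by a $C^1$-compact set of embeddings of one body. Suppose that every $\gamma^u\in\Gamma^u$ meets every $\gamma^s\in\Gamma^s$ transversally in exactly one point. Let $\Lambda$ be the set of these points, and write $\gamma^u(x),\gamma^s(x)$ for the disks through $x\in\Lambda$. An \emph{$s$-subset} is a nonempty closed subset of $\Lambda$ that contains $\gamma^s(x)\cap\Lambda$ whenever it contains $x$.

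We call $f$ a \emph{Young diffeomorphism} if there are $s$-subsets $\Lambda_a$ and integers $\tau(a)\ge1$, indexed by a countable set $S$, such that the maps $F_a:=f^{\tau(a)}$ satisfy the following conditions.
\begin{enumerate}
\item[(Y0)] For every $\gamma\in\Gamma^u$ the set $\gamma\cap\Lambda$ has positive leaf volume.
\item[(Y1)] If $x\in\Lambda_a$, then $F_ax\in\Lambda$ and
\[
F_a\gamma^s(x)\subset\gamma^s(F_ax),\qquad F_a\gamma^u(x)\supset\gamma^u(F_ax),
\]
\[
F_a(\gamma^u(x)\cap\Lambda_a)=\gamma^u(F_ax)\cap\Lambda .
\]
\item[(Y2)] On every $\gamma\in\Gamma^u$ the sets $\Lambda_a$ partition $\gamma\cap\Lambda$ up to zero leaf volume.
\item[(Y3)] There is $\alpha<1$ such that, for $x\in\Lambda_a$, we have $d(F_ax,F_ay)\le\alpha d(x,y)$ if $y\in\gamma^s(x)$, and $d(x,y)\le\alpha d(F_ax,F_ay)$ if $y\in\gamma^u(x)\cap\Lambda_a$.
\end{enumerate}
For a word $\ba=a_0\dots a_n$ let $\tau(\ba):=\sum\tau(a_k)$. Let $\Lambda_\ba$ be the set of points $x=x_0$ such that $x_k\in\Lambda_{a_k}$ for $0\le k\le n$, where $x_{k+1}=F_{a_k}x_k$. It is an $s$-subset, and (Y1) holds for $\Lambda_\ba$ and $f^{\tau(\ba)}$. Write $J^u$ for the Jacobian along $\gamma^u$.
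\begin{enumerate}
\item[(Y4)] There are $C>0$ and $\vartheta<1$ such that, for $x,y\in\Lambda_{a_0\dots a_n}$ and $k\le n$, the number $|\log J^uF_{a_k}(x_k)-\log J^uF_{a_k}(y_k)|$ is at most $C\vartheta^k$ if $y\in\gamma^s(x)$, and at most $C\vartheta^{n-k}$ if $y\in\gamma^u(x)$.
\item[(Y5)] $\sum_a\tau(a)\operatorname{vol}_\gamma(\gamma\cap\Lambda_a)<\infty$ for some $\gamma\in\Gamma^u$.
\end{enumerate}
These are the conditions of \cite[Section 6]{PSZ16}, written for the closures of the sets involved, to which they are extended there. We fix such a structure until the end of Section~\ref{s:surface}. Put
\[
S_n:=\#\{a\in S:\tau(a)=n\},\qquad h:=\limsup_{n\to\infty}\tfrac1n\log^+S_n .
\]
The tower has an \emph{exponential tail} if $\sum_{\tau(a)>n}\operatorname{vol}_\gamma(\gamma\cap\Lambda_a)$ decays exponentially.

\subsection{Liftable measures}
By (Y1) and (Y3) there is a continuous coding map $\pi:S^\Z\to\Lambda$ with $\pi(\ua)\in\Lambda_{a_0}$ and $\pi(\sigma\ua)=F_{a_0}\pi(\ua)$, where $\sigma$ is the shift \cite[Proposition 6.2]{PSZ16}. Set $\tau(\ua):=\tau(a_0)$. For a finite measure $\nu$ on $S^\Z$ define
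\[
\cL\nu:=\sum_{k\ge0}f^k_*\pi_*\bigl(\nu|_{\{\tau>k\}}\bigr).
\]
This measure has mass $\int\tau\,d\nu$, and it is invariant if $\nu$ is. An ergodic measure $\mu$ is \emph{liftable} if $\mu=\cL\nu$ for some $\sigma$-invariant $\nu$. If $\nu$ is invariant and $\int\tau\,d\nu<\infty$, then almost every ergodic component of $\cL\nu$ is liftable.

\begin{prop}[\cite{You98}; {\cite[Theorem 7.1(1), Lemmas 7.2 and 7.5]{PSZ16}}]\label{srb}
The leaf volume of $\gamma\cap\Lambda_a$ is comparable to $1/J^uF_a(x)$, uniformly in $a\in S$, $\gamma\in\Gamma^u$ and $x\in\Lambda_a$. There is a liftable SRB measure $\mu_1$, and $h_{\mu_1}(f)=\lambda^+(\mu_1)>0$.
\end{prop}

In particular every $S_n$ is finite.

\begin{lem}\label{basic}
Let $\nu$ be $\sigma$-invariant with $\int\tau\,d\nu<\infty$. Then $h_{\cL\nu}(f)=h_\nu(\sigma)$. For $\nu$-almost every $\ua$, the point $x=\pi(\ua)$ has no zero Lyapunov exponent, and its Oseledets spaces are $E^s(x)=T_x\gamma^s(x)$ and $E^u(x)=T_x\gamma^u(x)$.
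\end{lem}

\begin{proof}
We first show that $\Lambda_\ba\cap\Lambda_{\mathbf b}=\emptyset$ for distinct words with $\tau(\ba)=\tau(\mathbf b)=n$. If $x$ belonged to both sets, (Y1) would give
\[
\gamma^u(x)\cap\Lambda_\ba=f^{-n}(\gamma^u(f^nx)\cap\Lambda)=\gamma^u(x)\cap\Lambda_{\mathbf b},
\]
a set of positive leaf volume. Neither word is a prefix of the other, so applying their common prefix contradicts (Y2).

Assume $\int\tau\,d\nu=1$. By Abramov's formula, the tower over $(S^\Z,\sigma,\nu)$ with height $\tau$ has entropy $h_\nu(\sigma)$. It factors onto $(f,\cL\nu)$ by $(\ua,k)\mapsto f^k\pi(\ua)$. Let $\eta_N$ be the finite partition of the tower into the sets $[a]\times\{k\}$ with $\tau(a)\le N$ and one remaining atom. Over a given point of $M$, an $\eta_N$-name of length $n$ is determined by its first and last atoms and by the first and last times in $[0,n)$, if any, at which the base is visited. This follows from the previous paragraph. Thus there are $O(n^2)$ such names, and $\eta_N$ has zero entropy relative to the factor. The partitions $\eta_N$ increase to a generator, so the Abramov--Rokhlin formula gives $h_{\cL\nu}(f)=h_\nu(\sigma)$.

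By (Y3), the derivative of $f^{\tau(a_0\dots a_{k-1})}$ on $T_x\gamma^s$ has norm $O(\alpha^k)$. Also, $DF_{a_0}$ expands $T\gamma^u$ by at least $\alpha^{-1}$ at density points of $\gamma^u(x)\cap\Lambda_{a_0}$. The sets $\gamma^u(x)\cap\Lambda_{a_0\dots a_k}$ have positive volume and shrink to $x$, so the same bound holds at $x$ by continuity. Since $\tau(a_0\dots a_{k-1})/k$ has a finite limit almost everywhere, the exponents are negative on $T_x\gamma^s$ and positive on $T_x\gamma^u$. The same argument applies in backward time, and the last assertion follows.
\end{proof}

\subsection{Potentials}
A \emph{potential} is a continuous function $\psi$ on the bundle of $d_u$-planes tangent to $M$. This includes the continuous functions on $M$ and the \emph{geometric potentials}
\[
\varphi_t(E):=-t\log|\det Df|_E|,
\]
which are H\"older continuous. For a finite invariant hyperbolic measure $\mu$ with $\dim E^u=d_u$, we write $\int\psi\,d\mu:=\int\psi(E^u(x))\,d\mu(x)$ and
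\[
P_\mu(\psi):=h_\mu(f)+\int\psi\,d\mu .
\]
Let $P_L(\psi)$ be the supremum of $P_\mu(\psi)$ over liftable measures. The induced potential is the continuous function
\[
\bar\psi(\ua):=\sum_{0\le k<\tau(\ua)}\psi\bigl(Df^k\,T_{\pi(\ua)}\gamma^u\bigr).
\]
Lemma~\ref{basic} gives $P_{\cL\nu}(\psi)=h_\nu(\sigma)+\int\bar\psi\,d\nu$. Finally, set
\[
w_\psi(a):=\sup_{[a]}e^{\bar\psi},\qquad
P_\infty(\psi):=\limsup_{n\to\infty}\frac1n\log\sum_{\tau(a)=n}w_\psi(a).
\]
This \emph{pressure at infinity} is the weighted complexity of \cite{CWZ}. Condition (P4) of \cite{PSZ16} amounts to the gap $P_\infty(\psi)<P_L(\psi)$. Adding a constant to $\psi$ adds that constant to $P_\mu$, $P_L$ and $P_\infty$.

The second part of the next lemma is a version of the escape of mass inequality of \cite{ITV22}.

\begin{lem}\label{compact}
Let $\nu_k$ be measures on $S^\Z$ with $\int\tau\,d\nu_k\le1$ and $\|\sigma_*\nu_k-\nu_k\|\to0$. Suppose that $\cL\nu_k\le\mu_k$ and that $\mu_k\to\mu$ weakly.
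\begin{enumerate}
\item A subsequence of $(\nu_k)$ converges, against bounded continuous functions, to an invariant measure $\nu$ with $\cL\nu\le\mu$.
\item If the $\nu_k$ are invariant and $P_\infty(\psi)<0$, then along this subsequence $\limsup P_{\cL\nu_k}(\psi)\le P_{\cL\nu}(\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a limit $\nu$ in the compact space $(S\cup\{\infty\})^\Z$. It is invariant. It gives mass at most $1/N$ to the open and closed set where $a_0=\infty$ or $\tau(a_0)>N$. Hence it is carried by $S^\Z$, and the convergence holds there. If $g\ge0$ is continuous on $M$, then
\[
\int g\,d\cL\nu=\int\bar g\,d\nu\le\liminf\int\bar g\,d\nu_k\le\int g\,d\mu .
\]

For (2), let $\xi$ be the partition into the cylinders $[a]$, and let $\xi_N$ be obtained by merging those with $\tau(a)>N$. For large $N$ we have $\sum_{\tau(a)>N}w_\psi(a)\le1$. Jensen's inequality then gives $H_{\nu_k}(\xi\mid\xi_N)+\int_{\tau>N}\bar\psi\,d\nu_k\le0$, so
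\[
P_{\cL\nu_k}(\psi)\le h_{\nu_k}(\sigma,\xi_N)+\int_{\tau\le N}\bar\psi\,d\nu_k .
\]
The partition $\xi_N$ is finite, with open and closed atoms. Thus the upper limit of the right side is at most $h_\nu(\sigma)+\int_{\tau\le N}\bar\psi\,d\nu$. Let $N\to\infty$ and use $|\bar\psi|\le\|\psi\|\tau$.
\end{proof}

\section{Pesin sets and homoclinic classes}\label{s:hyp}

\subsection{Orbits between returns}
Condition (Y3) gives no control of orbits between returns. The next two lemmas recover enough control to dispense with Condition (L1) of \cite{PSZ16}.

Fix $\chi>0$ and $0<\eps\le\beta\chi/8$. Given a splitting $T_xM=E^s\oplus E^u$, let $\Pi^s_j,\Pi^u_j$ be the projections associated with its image under $Df^j$. For $\ell\ge1$, call the splitting \emph{$\ell$-regular} if
\[
\max\bigl\{\|Df^l\Pi^s_j\|,\ \|Df^{-l}\Pi^u_j\|\bigr\}\le\ell e^{\eps|j|}e^{-\chi l}\qquad(j\in\Z,\ l\ge0).
\]
Its image under $Df^j$ is then $\ell e^{\eps|j|}$-regular. Let $\cR(\ell)$ be the set of $\ua\in S^\Z$ for which the splitting $T\gamma^s\oplus T\gamma^u$ at $\pi(\ua)$ is $\ell$-regular.

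\begin{lem}\label{disks}
There is $c>0$ with the following property. If $\ua\in\cR(\ell)$, $x=\pi(\ua)$, $y\in\gamma^u(x)$ and $d(x,y)\le c\ell^{-1-1/\beta}$, then
\[
d(f^{-n}x,f^{-n}y)\le2\ell e^{-\chi n/2}d(x,y)\qquad(n\ge0).
\]
The same holds for $y\in\gamma^s(x)$ and forward iterates.
\end{lem}

\begin{proof}
We treat $\gamma^u$, the other case being symmetric. On $T_{f^jx}M$ put
\[
|v|_s:=\sup_{l\ge0}e^{\chi l}\|Df^l\Pi^s_jv\|,\qquad
|v|_u:=\sup_{l\ge0}e^{\chi l}\|Df^{-l}\Pi^u_jv\| .
\]
Both seminorms are at most $\ell e^{\eps|j|}\|v\|$, and their sum is at least $\|v\|$. Moreover $|Df\,v|_s\le e^{-\chi}|v|_s$ and $|Df\,v|_u\ge e^\chi|v|_u$. Fix $\eta>0$ with $e^{-\chi}+\eta\le1$ and $e^\chi-\eta\ge e^{3\chi/4}$. Let $\rho:=c_1\ell^{-1/\beta}$, where $c_1$ is a small constant.

Let $N=\tau(a_{-k}\dots a_{-1})$ with $k$ large. Suppose for the moment that
\begin{equation}\label{boot}
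d(f^jx,f^jy)<\rho e^{-\chi|j|/2}\qquad(-N\le j\le0),
\end{equation}
and put $v_j:=\exp_{f^jx}^{-1}(f^jy)$. We claim that
\begin{equation}\label{cone}
|v_j|_s\le e^{2\eps|j|}|v_j|_u\qquad(-N\le j\le0).
\end{equation}
By (Y1), $f^{-N}y\in\gamma^u(f^{-N}x)$. The disks are uniformly $C^1$ and uniformly transverse, so \eqref{boot} gives $\|\Pi^s_{-N}v_{-N}\|\le\|\Pi^u_{-N}v_{-N}\|$ once $N$ is large, independently of $y$. This gives \eqref{cone} at $j=-N$ if also $e^{\eps N}\ge\ell$.

If \eqref{cone} holds at some $j<0$, then both seminorms of $v_{j+1}-Df\,v_j$ are at most
\[
C\ell e^{\eps|j|}\|v_j\|^{1+\beta}\le2C\ell\rho^\beta e^{(3\eps-\beta\chi/2)|j|}|v_j|_u\le\eta|v_j|_u ,
\]
by the choice of $c_1$. Therefore $|v_{j+1}|_u\ge e^{3\chi/4}|v_j|_u$ and $|v_{j+1}|_s\le e^{2\eps|j|}|v_j|_u$. This proves \eqref{cone} by induction, and it also gives
\begin{equation}\label{concl}
d(f^jx,f^jy)\le2e^{(2\eps-3\chi/4)|j|}|v_0|_u\le2\ell e^{-\chi|j|/2}d(x,y)
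\end{equation}
for $-N\le j\le0$.

Now join $x$ to $y$ by a path in $\gamma^u(x)$ that stays within $Cd(x,y)$ of $x$. If $c$ is small, then for points of this path the closed condition given by the outer inequality in \eqref{concl} implies the open condition \eqref{boot}. We have just proved the converse. By connectedness both hold along the whole path. Since $N$ is arbitrarily large, the lemma follows.
\end{proof}

\begin{lem}\label{cover}
Let $D:=2(1+1/\beta)\dim M$. For every $r\in(0,1)$ there is $C>0$ with the following property. For every word $\ba$, with $L:=\tau(\ba)$, the set $[\ba]\cap\cR(\ell)$ can be divided into at most $C(\ell e^{\eps L})^D$ classes so that
\[
d(f^j\pi(\ua),f^j\pi(\ub))<r\qquad(0\le j\le L)
\]
whenever $\ua$ and $\ub$ lie in the same class.
\end{lem}

\begin{proof}
For $x,y\in\Lambda$ and $z=\gamma^s(x)\cap\gamma^u(y)$ we have $d(x,z)+d(z,y)\le Cd(x,y)$. Indeed, by compactness and uniqueness of intersections, $z$ is close to $x$ when $y$ is, and then uniform transversality applies.

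Let $\ell':=\ell e^{\eps L}$, and partition $M$ into sets of diameter at most $c_2r(\ell')^{-1-1/\beta}$, with $c_2$ small. Classify the sequences $\ua$ according to the sets containing $\pi(\ua)$ and $f^L\pi(\ua)$. This can be done with at most $C(\ell')^D$ classes. Let $x,y$ come from the same class and let $z$ be as above. By (Y1), $f^Lz=\gamma^s(f^Lx)\cap\gamma^u(f^Ly)$. Apply Lemma~\ref{disks} forward to the pair $x,z$ and backward to the pair $f^Ly,f^Lz$. It shows that $f^jz$ is within less than $r/2$ of both $f^jx$ and $f^jy$ for $0\le j\le L$.
\end{proof}

\subsection{The homoclinic class of the SRB measure}
For ergodic hyperbolic measures, write $\mu\preceq\mu'$ if there are sets $G,G'$ with $\mu(G),\mu'(G')>0$ such that the Pesin manifolds $W^u(x)$ and $W^s(y)$ have a transverse intersection for all $(x,y)\in G\times G'$. The measures are \emph{homoclinically related} if $\mu\preceq\mu'\preceq\mu$. This is an equivalence relation \cite{BCS22}. Let $\cH$ be the class of $\mu_1$, and let $P_\cH(\psi):=\sup_{\mu\in\cH}P_\mu(\psi)$.

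\begin{lem}\label{inH}
Every liftable measure belongs to $\cH$.
\end{lem}

\begin{proof}
Let $\cL\nu$ and $\cL\nu'$ be liftable. By Lemma~\ref{basic} and Oseledets' theorem, we can choose $\chi$ so that $\bigcup_\ell\cR(\ell)$ has full measure for $\nu$ and $\nu'$. Take $\ua$ typical for $\nu$ and $\ub$ typical for $\nu'$. Put $x=\pi(\ua)$, $y=\pi(\ub)$ and $z=\gamma^u(x)\cap\gamma^s(y)$.

For some $\ell$ we have $\sigma^{-k}\ua\in\cR(\ell)$ for infinitely many $k$. The corresponding preimages of $x$ and $z$ lie on a common unstable disk, at distance $O(\alpha^k)$. By Lemma~\ref{disks}, for large $k$ a neighborhood of the preimage of $z$ in this disk lies in the local Pesin unstable manifold of the preimage of $x$. Hence $W^u(x)$ passes through $z$ and is tangent there to $\gamma^u(x)$. Likewise $W^s(y)$ is tangent to $\gamma^s(y)$ at $z$. Thus $\cL\nu\preceq\cL\nu'$, and the roles can be exchanged.
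\end{proof}

We quote the symbolic description of $\cH$. Parts (1) and (2) are due to \cite{Sar13,Ben18,BCS22}; see \cite[Section 3]{LOP} for the irreducible coding in arbitrary dimension. Part (3) is from \cite{BS03} and \cite[Section 3]{Sar11}.

\begin{prop}\label{coding}
For every $\chi>0$ there are an irreducible countable Markov shift $\Sigma$, a H\"older map $p:\Sigma\to M$ with $p\circ\sigma=f\circ p$, and a H\"older invariant splitting $T_{p(\omega)}M=E^s(\omega)\oplus E^u(\omega)$, with the following properties.
\begin{enumerate}
\item If $m$ is ergodic on $\Sigma$, then $p_*m$ belongs to $\cH$ and has the same entropy as $m$. The splitting agrees $m$-almost everywhere with the Oseledets splitting.
\item Every $\mu\in\cH$ without Lyapunov exponents in $[-\chi,\chi]$ equals $p_*m$ for some ergodic $m$.
\item A bounded H\"older function on $\Sigma$ has at most one equilibrium measure $m$. This measure charges every nonempty cylinder. For each symbol $v$ there is $C_v$ such that $m[\mathbf uv]\,m[v\mathbf w]\le C_v\,m[\mathbf uv\mathbf w]$ for all words $\mathbf u,\mathbf w$.
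\end{enumerate}
\end{prop}

By (1), an ergodic lift of an equilibrium measure in $\cH$ for a H\"older potential $\psi$ is an equilibrium measure on $\Sigma$ for $\psi(E^u(\omega))$. In particular $\psi$ has at most one equilibrium measure in $\cH$. By Ruelle's inequality, $\mu_1$ is the equilibrium measure in $\cH$ for $\varphi_1$.

\section{Liftability of homoclinically related measures}\label{s:lift}

\begin{thm}\label{lift}
Let $\mu_*$ be a liftable measure that is the equilibrium measure in $\cH$ of some H\"older potential, for example $\mu_*=\mu_1$. Let $\psi$ be any potential with $P_{\mu_*}(\psi)>P_\infty(\psi)$. Then every $\mu\in\cH$ with $P_\mu(\psi)>P_\infty(\psi)$ is liftable.
\end{thm}

We first construct the orbits described in the introduction. The theorem will follow from three lemmas about them.

After adding a constant to $\psi$, we may assume that
\[
P_\infty(\psi)<0,\qquad P_\mu(\psi)>2\theta,\qquad P_{\mu_*}(\psi)>2\theta
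\]
for some $\theta>0$. Then $Z:=\sum_aw_\psi(a)$ is finite. Choose $\chi>0$ so that $\mu$ and $\mu_*$ have no exponents in $[-3\chi,3\chi]$. Choose $0<\eps\le\beta\chi/8$ with $2D\eps\le\theta/2$. Let $m$ and $m_*$ be ergodic lifts of $\mu$ and $\mu_*$ to the shift $\Sigma$ of Proposition~\ref{coding}.

Let $\mathcal G$ be the countable family of bounded uniformly continuous functions on $\Sigma$ consisting of
\[
\psi(E^u),\quad\angle(E^s,E^u),\quad\tfrac1N\log\|Df^N|_{E^s}\|,\quad\tfrac1N\log\|Df^{-N}|_{E^u}\|,
\]
and of $g\circ p$ for $g$ in a countable dense subset of $C(M)$. Here $N$ is so large that the third and fourth functions have integrals less than $-3\chi$ for both $m$ and $m_*$.

Write $B^\pm_k(x,r)$ for the Bowen ball of $f^{\pm1}$ of length $k$, with $B_0^\pm=M$. By the Brin--Katok theorem \cite{BK83} there is $r\in(0,1)$ such that, for $\mu'\in\{\mu,\mu_*\}$ and $\mu'$-almost every $x$,
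\begin{equation}\label{BK}
\mu'(B^\pm_k(x,3r))\le C(x)\,e^{-k(h_{\mu'}(f)-\theta/4)}\qquad(k\ge0).
\end{equation}
Choose $K$ so that sequences agreeing on $[-K,K]$ have $p$-images at distance less than $r$. Fix a cylinder on $[-K,K]$ of positive $m$-measure, and let $v$ be its central symbol. This cylinder also has positive $m_*$-measure. By Egorov's theorem it contains sets $G$ and $G_*$, with $m(G)>0$ and $m_*(G_*)>0$, on which
\begin{itemize}
\item the forward and backward Birkhoff averages of each $g\in\mathcal G$ converge uniformly to $\int g\,dm$ and $\int g\,dm_*$, respectively;
\item the constant in \eqref{BK}, for $\mu$ and $\mu_*$ respectively, is bounded at $p(\omega)$.
\end{itemize}

Equip the set
\[
\Omega_n:=G_*\times(G\cap\sigma^{-n}G)\times G_*
\]
with the measure $\mathbb P:=m_*\times m\times m_*$. By ergodicity, $\mathbb P(\Omega_n)$ is bounded away from zero along a sequence $n\to\infty$. We consider only such $n>K$. To a triple $(\omega^-,\omega,\omega^+)\in\Omega_n$ associate $\zeta\in\Sigma$ and $x:=p(\zeta)$, where
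\[
\zeta_j:=\omega^-_j\ \ (j\le0),\qquad\zeta_j:=\omega_j\ \ (0\le j\le n),\qquad\zeta_j:=\omega^+_{j-n}\ \ (j\ge n).
\]
In these three ranges of $j$, the point $f^jx$ is $r$-close to $f^jp(\omega^-)$, $f^jp(\omega)$ and $f^{j-n}p(\omega^+)$, respectively.

\begin{lem}\label{ontower}
For $\mathbb P$-almost every triple in $\Omega_n$ there are $\ua\in S^\Z$ and $0\le k<\tau(a_0)$ such that $x=f^k\pi(\ua)$ and $Df^k$ carries $T\gamma^s\oplus T\gamma^u$ to $E^s(\zeta)\oplus E^u(\zeta)$.
\end{lem}

\begin{proof}
Since $\mu_*$ is liftable, Lemma~\ref{basic} and Proposition~\ref{coding}(1) show that $m_*$-almost every $\zeta\in\Sigma$ has this property. It remains to see that the distribution of our $\zeta$ is absolutely continuous with respect to $m_*$. Fix one of the countably many admissible words $v\mathbf wv$ on $[0,n]$. By Proposition~\ref{coding}(3), the triples for which $\zeta$ lies in a longer cylinder $[\mathbf uv\mathbf wv\mathbf u']$ have measure at most
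\[
m_*[\mathbf uv]\,m_*[v\mathbf u']\le\frac{C_v^2}{m_*[v\mathbf wv]}\,m_*[\mathbf uv\mathbf wv\mathbf u'].
\]
So on $[v\mathbf wv]$ the distribution of $\zeta$ is bounded by a multiple of $m_*$.
\end{proof}

Put $m_k:=m$ for $0\le k<n$ and $m_k:=m_*$ otherwise.

\begin{lem}\label{sums}
Given $g\in\mathcal G$ and $\delta>0$, for all large $n$ and all triples in $\Omega_n$,
\begin{equation}\label{birk}
\Bigl|\sum_{k=i}^{j-1}\Bigl(g(\sigma^k\zeta)-\int g\,dm_k\Bigr)\Bigr|\le\delta(n+|i|+|j|)\qquad(i\le j).
\end{equation}
Moreover, for all large $n$ the splitting $E^s(\zeta)\oplus E^u(\zeta)$ is $e^{\eps n}$-regular.
\end{lem}

\begin{proof}
By uniform continuity, $g(\sigma^k\zeta)$ is arbitrarily close to the corresponding value along $\omega^-$, $\omega$ or $\omega^+$, except for a bounded number of $k$ near $0$ and $n$. A Birkhoff sum of length $l$ starting at one of these three sequences differs from its expected value by $o(l)$, uniformly. Splitting the sum at $0$ and $n$ and taking differences of such sums gives \eqref{birk}.

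Decompose an iterate into blocks of length $N$ and average over the $N$ possible offsets. With \eqref{birk} this gives
\[
\log\|Df^l|_{E^s(\sigma^j\zeta)}\|\le C-3\chi l+\delta(n+2|j|+l),
\]
and the analogous bound for $Df^{-l}$ on $E^u$.

Let $2c_0>0$ be the smaller of the two integrals of $\angle(E^s,E^u)$, and let $\delta\le c_0/2$. By \eqref{birk}, the angle is at least $c_0$ somewhere in $[j,j+l)$ as soon as $c_0l/2\ge\delta(n+2|j|)$. The angle changes by a bounded factor at each step. Hence the projections at time $j$ have norm at most $Ce^{C\delta(n+|j|)}$, with $C$ independent of $\delta$. Taking $\delta$ small and then $n$ large proves the last assertion.
\end{proof}

For each triple as in Lemma~\ref{ontower}, choose one pair $(\ua,k)$. Let $\ba=a_0\dots a_q$ be the shortest initial word with $\tau(\ba)\ge k+n$. Fix $\kappa>0$ with $\kappa\log(1+Z)<\theta/2$.

\begin{lem}\label{count}
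The outer $\mathbb P$-measure of the set of triples with $q\le\kappa n$ tends to zero as $n\to\infty$.
\end{lem}

\begin{proof}
Consider the triples with given $\ba$ and $k$, assuming there are any. Let $L:=\tau(\ba)$ and $w(\ba):=\prod_iw_\psi(a_i)$. The word $\ba$ occupies the time interval $[-k,L-k)$, which contains $[0,n)$. Applying \eqref{birk} on this interval with $\delta=\theta/8$ gives
\begin{equation}\label{weight}
\log w(\ba)\ge n\int\psi\,d\mu+(L-n)\int\psi\,d\mu_*-\theta L/4 .
\end{equation}

By Lemma~\ref{sums}, $\ua\in\cR(e^{\eps(n+k)})\subset\cR(e^{\eps L})$. Lemma~\ref{cover} divides our triples into at most $Ce^{2D\eps L}\le Ce^{\theta L/2}$ classes, in each of which the orbits of the points $x$ are $r$-close during $[-k,L-k]$. Within one class, the points $p(\omega^-)$, $p(\omega)$ and $p(\omega^+)$ therefore lie in Bowen balls of radius $3r$ and lengths $k$, $n$ and $L-k-n$. The first ball is for $f^{-1}$, and all three are centered at the points given by one triple of the class. By \eqref{BK}, the class has outer measure at most
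\[
C\exp\bigl(-nh_\mu(f)-(L-n)h_{\mu_*}(f)+\theta L/4\bigr).
\]
Combining this with \eqref{weight}, the triples with given $\ba$ and $k$ have outer measure at most
\[
Cw(\ba)\exp\bigl(-nP_\mu(\psi)-(L-n)P_{\mu_*}(\psi)+\theta L\bigr)\le Cw(\ba)e^{-\theta L}.
\]
There are at most $L$ values of $k$, and $Le^{-\theta L}\le Ce^{-\theta n/2}$ because $L\ge n$. The words with at most $\kappa n+1$ letters have total weight at most $(1+Z)^{\kappa n+1}$. The lemma follows from the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
By Lemmas~\ref{ontower} and~\ref{count}, for arbitrarily large $n$ there is a triple with $q>\kappa n$. Put
\[
\nu_n:=\frac1n\sum_{i=1}^{q-1}\delta_{\sigma^i\ua}.
\]
The letters $a_1,\dots,a_{q-1}$ occupy a part of $[0,n)$. Hence $\cL\nu_n\le\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}$, and the right side tends to $\mu$ by \eqref{birk}. Also $\|\sigma_*\nu_n-\nu_n\|\le2/n$, and $\nu_n$ has mass at least $\kappa-1/n$. Lemma~\ref{compact}(1) yields an invariant measure $\nu$ of mass at least $\kappa$ with $\cL\nu\le\mu$. Since $\mu$ is ergodic, $\cL\nu$ is a positive multiple of $\mu$.
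\end{proof}

\section{Thermodynamics on the homoclinic class}\label{s:thermo}

Let $\cU$ be the set of H\"older potentials with $P_\infty(\psi)<P_L(\psi)$, with the topology of the supremum norm. Put
\[
\cU^*:=\{\psi\in\cU:P_L(\psi)=P_\cH(\psi)\}.
\]

Following \cite{BCS25}, the class $\cH$ is \emph{strongly positively recurrent} for $\psi$ if there is $\chi>0$ with the following property. For every $\eps>0$ there are $K,c>0$ and $P_0<P_\cH(\psi)$ such that each $\mu\in\cH$ with $P_\mu(\psi)>P_0$ gives mass greater than $c$ to the set of $x$ satisfying
\begin{equation}\label{block}
\max\bigl\{\|Df^l|_{E^s(f^jx)}\|,\ \|Df^{-l}|_{E^u(f^jx)}\|\bigr\}\le Ke^{\eps|j|-\chi l}
\end{equation}
for all $j\in\Z$ and $l\ge0$.

\begin{thm}\label{thermo}
Let $f$ be a Young diffeomorphism.
\begin{enumerate}
\item The set $\cU^*$ is open and closed in $\cU$. It contains every H\"older potential with $P_\infty(\psi)<P_{\mu_1}(\psi)$.
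\item Every $\psi\in\cU^*$ has a unique equilibrium measure $\mu_\psi$ in $\cH$. This measure is liftable, and so is every $\mu\in\cH$ with $P_\mu(\psi)>P_\infty(\psi)$.
\item The class $\cH$ is strongly positively recurrent for every $\psi\in\cU^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi\in\cU$, normalized so that $P_\infty(\psi)<0<P_L(\psi)$. Take liftable measures $\cL\nu_k$ with $P_{\cL\nu_k}(\psi)\to P_L(\psi)$, and let $\nu$ be a limit as in Lemma~\ref{compact}. That lemma and the ergodic decomposition give
\begin{equation}\label{noloss}
P_L(\psi)\le P_{\cL\nu}(\psi)\le P_L(\psi)\int\tau\,d\nu .
\end{equation}
Thus $\int\tau\,d\nu=1$, and almost every ergodic component of $\cL\nu$ attains $P_L(\psi)$.

If $\psi\in\cU^*$, such a component is an equilibrium measure in $\cH$. It is unique by Proposition~\ref{coding}. Theorem~\ref{lift} with $\mu_*=\mu_\psi$ completes the proof of (2).

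The functions $P_L$, $P_\cH$ and $P_\mu$ are Lipschitz in $\psi$. So is $P_\infty$, unless it is identically $-\infty$. Hence $\cU^*$ is closed in $\cU$. If $\psi\in\cU^*$ and $\psi'$ is close to $\psi$, then $P_{\mu_\psi}(\psi')>P_\infty(\psi')$. By Theorem~\ref{lift}, every $\mu\in\cH$ with $P_\mu(\psi')\ge P_{\mu_\psi}(\psi')$ is liftable. Together with Lemma~\ref{inH} this gives $\psi'\in\cU^*$. The same argument with $\mu_*=\mu_1$ gives the remaining assertion of (1).

For (3), choose $\chi$ so that $\mu_\psi$ has no exponents in $[-2\chi,2\chi]$. Given $\eta>0$, choose $N$ so that the open condition
\begin{equation}\label{open}
\|Df^N|_{E^s}\|<e^{-2\chi N},\qquad\|Df^{-N}|_{E^u}\|<e^{-2\chi N}
\end{equation}
fails with $\mu_\psi$-probability less than $\eta$. Let $\mu^{(k)}\in\cH$ satisfy $P_{\mu^{(k)}}(\psi)\to P_\cH(\psi)$. By (2), $\mu^{(k)}=\cL\nu_k$ for large $k$. By \eqref{noloss}, every limit $\nu$ of $(\nu_k)$ satisfies $\cL\nu=\mu_\psi$ and $\int\tau\,d\nu=1$, so $\tau$ is uniformly integrable along the corresponding subsequence. The tangent spaces of the disks are continuous on $\Lambda$. Hence the distribution of $(E^s,E^u)$ under $\mu^{(k)}$ converges to its distribution under $\mu_\psi$. Consequently \eqref{open} fails with $\mu$-probability less than $\eta$ whenever $\mu\in\cH$ and $P_\mu(\psi)$ is close enough to $P_\cH(\psi)$.

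For such $\mu$, apply the maximal inequality to $f^{N}$ and $f^{-N}$. On a set of measure at least $1/2$, for every $l\ge1$, condition \eqref{open} fails at no more than $8\eta l$ of the points $f^{iN}x$ with $|i|<l$. For these $x$, the logarithm of the left side of \eqref{block} is at most
\[
C_N-2\chi l+C\eta(|j|+l),
\]
where $C$ depends only on $f$ and $\chi$. Choosing $C\eta\le\min\{\eps,\chi\}$ gives \eqref{block}.
\end{proof}

We now specialize to the geometric potentials. Let $b:=\max(-\varphi_1)$, so that $b\ge h_{\mu_1}(f)$. Under \eqref{growth} put
\[
t_0:=-\frac{h_{\mu_1}(f)-h}{b-h_{\mu_1}(f)}\in[-\infty,0).
\]

\begin{thm}\label{geometric}
Let $f$ be a Young diffeomorphism.
\begin{enumerate}
\item If $h<h_{\mu_1}(f)$, then every $\mu\in\cH$ with $h_\mu(f)>h$ is liftable, and $\varphi_t\in\cU^*$ for all $t_0<t<1$.
\item If the tower has an exponential tail, then $\varphi_t\in\cU^*$ for all $t$ in a neighborhood of $1$.
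\end{enumerate}
In either case, let $I$ be the largest interval containing these values of $t$ on which $P_\infty(\varphi_t)<P_L(\varphi_t)$. For every $t\in I$ there is a unique measure $\mu_t\in\cH$ with
\[
h_{\mu_t}(f)-t\lambda^+(\mu_t)=\sup_{\mu\in\cH}\{h_\mu(f)-t\lambda^+(\mu)\}.
\]
It is liftable, and $\cH$ is strongly positively recurrent for $\varphi_t$.
\end{thm}

\begin{proof}
We have $P_{\mu_1}(\varphi_t)=(1-t)h_{\mu_1}(f)$, and $\sum_aw_{\varphi_1}(a)<\infty$ by Proposition~\ref{srb}. As in \cite[Lemma 7.6]{PSZ16}, H\"older's inequality gives $P_\infty(\varphi_t)\le(1-t)h$ for $0\le t\le1$, while $P_\infty(\varphi_t)\le h+|t|b$ for $t<0$. In case (1) it follows that
\begin{equation}\label{gap}
P_\infty(\varphi_t)<(1-t)h_{\mu_1}(f)
\end{equation}
for $t_0<t<1$. In case (2), Proposition~\ref{srb} gives $P_\infty(\varphi_1)<0$, so \eqref{gap} holds near $t=1$. Apply Theorem~\ref{lift} with $\psi=0$ for the first assertion of (1). The rest follows from Theorem~\ref{thermo} and the connectedness of $I$.
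\end{proof}

The measure constructed in \cite[Theorem 7.1]{PSZ16} is the projection of an equilibrium measure on $S^\Z$ of zero pressure. It therefore attains $P_L(\varphi_t)$ and coincides with our $\mu_t$.

By \cite[Section 1.6]{BCS25}, strong positive recurrence has the following consequences for $t\in I$. The pressure $P_\cH(\varphi_t)$ is real analytic in $t$. The measure $\mu_t$ is Bernoulli up to a period, and H\"older observables satisfy the almost sure invariance principle. If the period is one, their correlations decay exponentially.

\section{Thermodynamics of Young's diffeomorphisms of surfaces}\label{s:surface}

In this section $\dim M=2$, and $A$ is a compact invariant set with a dense forward orbit and $\mu_1(A)=1$. One may take $A=\supp\mu_1$, or $A=M$ if $f$ is transitive.

\begin{thm}\label{surface}
Let $f$ be a $C^{1+\beta}$ Young diffeomorphism of a surface.
\begin{enumerate}
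\item Let $t\ge0$ satisfy \eqref{gap}. Then every ergodic measure $\mu$ on $A$ with $h_\mu(f)>0$ and $h_\mu(f)-t\lambda^+(\mu)>P_\infty(\varphi_t)$ is liftable.
\item If $h<h_{\mu_1}(f)$, then every ergodic measure on $A$ of entropy greater than $h$ is liftable. For $t_0<t<1$, the measure $\mu_t$ is the unique maximizer of $h_\mu(f)-t\lambda^+(\mu)$ among all invariant probability measures on $A$.
\item If the tower has an exponential tail, the last conclusion holds for all $t<1$ close to $1$.
\end{enumerate}
\end{thm}

We use the following result of \cite[Section 6]{BCS22}: for a $C^r$ surface diffeomorphism with $r>1$, two ergodic measures on a transitive compact set are homoclinically related if both satisfy
\begin{equation}\label{thick}
h_\mu(f)>\lambda^+(\mu)/r.
\end{equation}
For $C^\infty$ maps this reduces (1) to Theorem~\ref{lift}. In finite smoothness the measure $\mu$ may violate \eqref{thick}. We get around this by mixing it with a large multiple of $\mu_1$.

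\begin{prop}\label{mix}
Let $\mu\ne\mu_1$ be an ergodic measure on $A$ with positive entropy. Let $0<s<1$ and $\bar\mu:=(1-s)\mu_1+s\mu$. Then there are ergodic measures $\mu^{(k)}$ on $\supp\mu_1$ such that $\mu^{(k)}\to\bar\mu$ and $\liminf h_{\mu^{(k)}}(f)\ge h_{\bar\mu}(f)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{surface}]
For (1), assume $\mu\ne\mu_1$. By Ruelle's inequality for $f^{\pm1}$, the measure $\mu$ is hyperbolic of saddle type. Add a constant to $\varphi_t$ to obtain a potential $\psi$ with
\[
P_\infty(\psi)<0<\min\{P_\mu(\psi),P_{\mu_1}(\psi)\}.
\]
Since $h_{\mu_1}(f)=\lambda^+(\mu_1)>0$, the measure $\bar\mu$ satisfies \eqref{thick} with $r=1+\beta$ when $s$ is small. Let $\mu^{(k)}$ be given by Proposition~\ref{mix}. The top Lyapunov exponent is upper semicontinuous, so $\limsup\lambda^+(\mu^{(k)})\le\lambda^+(\bar\mu)$. For large $k$ the measure $\mu^{(k)}$ therefore satisfies \eqref{thick} and belongs to $\cH$. Since $t\ge0$, we also have $\liminf P_{\mu^{(k)}}(\psi)\ge P_{\bar\mu}(\psi)>0$. By Theorem~\ref{lift}, $\mu^{(k)}$ is liftable for large $k$.

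Lemma~\ref{compact} now gives an invariant $\nu$ with $\cL\nu\le\bar\mu$ and $P_{\cL\nu}(\psi)\ge P_{\bar\mu}(\psi)$. By the first inequality, $\cL\nu=c_1\mu_1+c_2\mu$ with $c_1\le1-s$ and $c_2\le s$. Both free energies are positive, so the second inequality forces $c_2=s$. Hence $\mu$ is liftable.

Next let $0\le t<1$ satisfy \eqref{gap}. Then $P_L(\varphi_t)\ge(1-t)h_{\mu_1}(f)$, which is positive and exceeds $P_\infty(\varphi_t)$. An ergodic measure on $A$ with $h_\mu(f)-t\lambda^+(\mu)\ge P_L(\varphi_t)$ thus has positive entropy and is liftable by (1). So it equals $\mu_t$. By the ergodic decomposition, this proves (3), and the uniqueness assertion of (2) for $t\ge0$.

The first assertion of (2) is (1) with $t=0$. It shows that, for $t_0<t<0$, a non-liftable ergodic measure on $A$ satisfies
\[
h_\mu(f)-t\lambda^+(\mu)\le h+|t|b<(1-t)h_{\mu_1}(f)\le P_L(\varphi_t).
\]
This completes the proof.
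\end{proof}

It remains to prove Proposition~\ref{mix}. We recall Katok's boxes \cite[Section S.4]{KM95}. Let $\mu$ be ergodic with positive entropy and let $\rho>0$. There are a box $R$, which is a square in a Lyapunov chart, and a compact set $B\subset\operatorname{Int}R$ with $\mu(B)>0$, with the following properties.
\begin{enumerate}
\item[(B1)] If $x,f^nx\in B$ and $n$ is large, there is a vertical strip $V_n(x)\ni x$ of $R$ that $f^n$ maps, side to side, onto a horizontal strip of $R$. Moreover $\diam f^jV_n(x)\le\rho$ for $0\le j\le n$.
\item[(B2)] The local stable manifolds of points $x\in B$ cut $R$ in vertical graphs $\ell^s(x)$. These depend continuously on $x$, are pairwise equal or disjoint, and shrink uniformly under forward iteration. The analogous statements hold for the horizontal unstable graphs $\ell^u(x)$.
\item[(B3)] Along return times, $V_n(x)\to\ell^s(x)$ and $f^nV_n(f^{-n}x)\to\ell^u(x)$ in the Hausdorff metric.
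\end{enumerate}
A path \emph{crosses} $R$ if it lies in $R$ and joins the left side to the right side. Such a path has a subpath in $V_n(x)$ whose $f^n$-image again crosses $R$.

Let $B^\circ\subset B\cap\supp\mu$ be the set of points that, in both time directions, are generic for $\mu$ and return to $B$ infinitely often. It has full measure in $B$. Since $\mu$ has no atoms, each arc $\ell^s(x)$ or $\ell^u(x)$ has measure zero. Among the arcs of either kind through points of $B^\circ$, all but countably many are accumulated from both sides by other such arcs. So we can fix $y\in B^\circ$ for which both $\ell^s(y)$ and $\ell^u(y)$ have this property. Then $y$ has arbitrarily small neighborhoods that are \emph{quadrilaterals}, bounded by two stable and two unstable arcs through points of $B^\circ$.

The next lemma adapts the quadrilateral argument of \cite{BCS22}. It asks only for topological crossing, which is why no extra smoothness is needed.

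\begin{lem}\label{cross}
Let $\mu\ne\mu'$ be ergodic measures on $A$ with positive entropy, and let $R,R'$ be boxes for them. There is $T\ge1$ such that every path crossing $R$ has a subpath whose $f^T$-image crosses $R'$.
\end{lem}

\begin{proof}
Primes denote the objects associated with $\mu'$. Using one strip from (B1) repeatedly, we find $d_0>0$ such that all forward images of the arcs $\ell^u(x)$, $x\in B$, have diameter greater than $d_0$. Decreasing $d_0$, the same holds for all backward images of the arcs $\ell^s(x')$, $x'\in B'$. Every neighborhood of $y'$ has a backward image containing such an arc. So all its sufficiently distant backward images have diameter greater than $d_0$.

Choose quadrilaterals $Q\ni y$ and $Q'\ni y'$ of diameter less than $d_0$, with $\overline{Q'}\subset\operatorname{Int}R'$. By (B3) there are two strips of the form $V_n(x')$ that strictly separate $\ell^s(y')$ from the two stable sides of $Q'$. Let $U$ be the open part of $Q'$ between these strips. Let $U_0$ be a connected neighborhood of $y'$ with $\overline{U_0}\subset U$.

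Since $y,y'\in A$, there are arbitrarily large $k$ with $f^kQ\cap U_0\ne\emptyset$. The connected set $f^{-k}U_0$ is too large to lie in $Q$, so it meets $\partial Q$. The $f^k$-images of the stable sides of $Q$ shrink to points as $k\to\infty$. Hence, for some large $k$, the curve $f^k\ell^u(x)$ meets $U$, where $\ell^u(x)$ is one of the unstable arcs bounding $Q$ and $x\in B^\circ$.

This curve is too large to stay in $Q'$. It cannot touch the unstable sides of $Q'$, because its points are backward generic for $\mu$ while theirs are backward generic for $\mu'$. So it reaches a stable side. We obtain a subarc $I\subset\ell^u(x)$ such that $f^kI$ lies in $\operatorname{Int}R'$ and has its endpoints strictly on opposite sides of one of the strips $V_n(x')$. The same is then true for every path that lies near $I$ and has endpoints near those of $I$.

Choose a large $j$ with $f^{-j}x\in B$. Every path crossing $R$ has a subpath whose $f^j$-image crosses $R$ inside $f^jV_j(f^{-j}x)$. By (B3), this image contains a path near $I$ of the kind just described. Thus $T=j+k+n$ has the required property.
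\end{proof}

\begin{proof}[Proof of Proposition~\ref{mix}]
Fix $\delta>0$, and measure distances between probability measures in the Wasserstein metric. Take $r\in(0,\delta)$ small, and take boxes $(R,B)$ for $\mu$ and $(R_1,B_1)$ for $\mu_1$ with $\rho=r/3$. By the theorems of Brin--Katok, Birkhoff and Egorov, for some large $n$ the set $B\cap f^{-n}B$ contains an $(n,r)$-separated set $E$ such that
\[
\#E\ge e^{n(h_\mu(f)-\delta)}
\]
and the empirical measures of length $n$ of its points are $\delta$-close to $\mu$. Choose $n_1$ and $E_1$ in the same way for $\mu_1$. Let $T_1$ and $T$ be the times given by Lemma~\ref{cross} for passing from $R_1$ to $R$ and back. Choose large integers $i_1,i$ and put $N:=i_1n_1+T_1+in+T$, in such a way that $in/N$ and $i_1n_1/N$ are $\delta$-close to $s$ and $1-s$.

Let $X$ be the set of points of $\supp\mu_1$ whose forward orbit does the following in each successive time interval of length $N$. It follows $i_1$ orbit segments from $E_1$ within distance $\rho$, waits $T_1$ steps, follows $i$ orbit segments from $E$ within distance $\rho$, and waits $T$ steps. The set $X$ is compact and $f^NX\subset X$.

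Since $\mu_1$ is a hyperbolic SRB measure, its support contains the unstable manifold of almost every point \cite{Led84}. So it contains a path crossing $R_1$. Taking nested subpaths by (B1) and Lemma~\ref{cross}, we see that every infinite sequence of choices of segments is realized in $X$. Different choices give $r/3$-separated orbits, and therefore
\[
h_{top}(f^N|X)\ge i_1\log\#E_1+i\log\#E .
\]
Take an $f^N$-ergodic measure on $X$ of nearly maximal entropy and average its first $N$ images. The result is an ergodic measure for $f$ on $\supp\mu_1$. It is $O(\delta)$-close to $\bar\mu$ and has entropy at least $h_{\bar\mu}(f)-O(\delta)$. Let $\delta\to0$.
\end{proof}

\section{Examples I: The growth condition is sharp}\label{s:ex1}

Both examples use stopping rules. Take an Anosov diffeomorphism of $\T^2$ and an element $R$ of a Markov partition into small connected rectangles. A \emph{loop} of length $n$ is an admissible itinerary that starts in $R$ and is in $R$ at time $n$. Given a property of loops, let $S$ be the set of loops that have the property and have no shorter initial loop with it. Let $\tau$ be the length. The cylinders of these loops are $s$-subsets of $R$ with disjoint interiors. Conditions (Y0), (Y1) and (Y4) hold, and (Y3) holds if all loops in $S$ are long. Conditions (Y2) and (Y5) follow once the stopping time is integrable on unstable segments. We use the classical formalism for Anosov maps \cite{Bow75} freely.

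\begin{thm}\label{ex1}
Let $f$ be a $C^2$ Anosov diffeomorphism of $\T^2$ whose SRB measure $\mu_1$ does not maximize entropy. Then $f$ has a Young structure with $h=h_{\mu_1}(f)$ such that
\[
P_\infty(\varphi_t)<P_L(\varphi_t)<P_\cH(\varphi_t)\qquad\text{for every }t<1.
\]
Thus for every $t<1$ there is an equilibrium measure among liftable measures, and it is not an equilibrium measure in $\cH$.
\end{thm}

\begin{proof}
Here $\cH$ consists of all ergodic measures. Put $h_1:=h_{\mu_1}(f)$ and choose $N$ large, with $h_1+N^{-1/3}<h_{top}(f)$. Use the stopping property
\[
n\ge N\quad\text{and}\quad\log J^uf^n\le h_1n+n^{2/3}\ \text{ on the cylinder of the loop.}
\]

The topological pressure of $\varphi_{1-u}$ is $h_1u+O(u^2)$. Hence the integral of $(J^uf^m)^u$ over an unstable segment is at most $Ce^{m(h_1u+Cu^2)}$ for small $u>0$. Take $u$ to be a small multiple of $m^{-1/3}$. By Chebyshev's inequality, the set where $\log J^uf^m>h_1m+m^{2/3}-C$ has length $O(e^{-cm^{1/3}})$. Suppose that an itinerary has not stopped by time $2n$, where $n\ge N$. By bounded distortion, it either lies in one of these sets with $n\le m\le2n$ or avoids $R$ during $[n,2n]$. The latter event has exponentially small length. So the stopping time is integrable, and we have a Young structure.

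For $t\le1$ and $\tau(a)=n$ we have $w_{\varphi_t}(a)\le w_{\varphi_1}(a)e^{(1-t)(h_1n+n^{2/3})}$. Hence $P_\infty(\varphi_t)\le(1-t)h_1$, and in particular $h\le h_1$. Every liftable measure $\mu=\cL\nu$ satisfies
\[
h_\mu(f)\le\lambda^+(\mu)\le\int(h_1\tau+\tau^{2/3})\,d\nu\le h_1+N^{-1/3}.
\]
Thus $P_L(0)<h_{top}(f)=P_\cH(0)$, and Theorem~\ref{geometric} forces $h=h_1$.

We claim that $P_L(\varphi_t)>(1-t)h_1$ for $t<1$. Otherwise equality holds, and both $\bar\varphi_1$ and $\bar\varphi_t-(1-t)h_1\tau$ have zero Gurevich pressure on $S^\Z$, with the normalized lift of $\mu_1$ as an equilibrium measure. On a full shift, an equilibrium measure of a locally H\"older potential of finite pressure is a Gibbs measure \cite{BS03,Sar03}. So the two functions have the same sums over periodic orbits. This means that every liftable periodic orbit has exponent $h_1$.

However, $\log J^uf$ is not cohomologous to a constant. So the classical equilibrium measure of $\varphi_2$, which has full support, has exponent less than $h_1$. The same is then true of some periodic orbit through $\operatorname{Int}R$. Starting from any visit of this orbit to $R$, the stopping rule terminates. Hence its itinerary is eventually a periodic concatenation of loops in $S$, and the orbit is liftable. This contradiction proves the claim.

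Thus $\{\varphi_t:t<1\}$ is a connected subset of $\cU$, and $\varphi_0\notin\cU^*$. By Theorem~\ref{thermo}(1) this subset is disjoint from $\cU^*$. The existence of maximizers among liftable measures follows from \eqref{noloss}.
\end{proof}

\section{Examples II: Failure in dimension three}\label{s:ex2}

Our second example is a skew product with an invariant torus, in the style of Kan \cite{Kan94}. Its fiber dynamics is the random affine recursion studied by Kesten \cite{Kes73}.

\begin{thm}\label{ex2}
In every dimension at least three there is a $C^\infty$ Young diffeomorphism with $h<h_{\mu_1}(f)$ and a non-liftable ergodic measure $\mu$ on $\supp\mu_1$ such that
\[
h_\mu(f)=P_L(0)>h,\qquad h_\mu(f)-t\lambda^+(\mu)>P_L(\varphi_t)\quad\text{for all }t<0.
\]
\end{thm}

\begin{proof}
It suffices to treat dimension three, since one can then take the product with a map that is a linear contraction near a fixed point.

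Let $T$ be a hyperbolic automorphism of $\T^2$ with eigenvalue $\lambda>1$, and let $R$ be a Markov rectangle not containing $0$. Choose a smooth function $g$ that equals $1$ outside $\operatorname{Int}R$ and has mean less than $-1$. On $\T^2\times(\R\cup\{\infty\})$ define
\[
f(x,y):=\bigl(Tx,\ e^{g(Tx)}y+1\bigr).
\]
With $g_n(x):=\sum_{j=1}^ng(T^jx)$, the fiber coordinate of $f^n(x,y)$ is
\begin{equation}\label{fiber}
e^{g_n(x)}y+\sum_{m=1}^ne^{g_n(x)-g_m(x)}.
\end{equation}

For $T$ and a large $N$, use the stopping property that $g_n\le-n-N$ on the cylinder of the loop. Let $C_1$ bound the oscillation of $g_m$ on cylinders of length $m$, for all $m$. If an itinerary has not stopped by time $m$, then $g_m\ge-m-N-C_1$. This holds by definition at visits to $R$, and between visits $g_m$ increases. Since $g$ has mean less than $-1$, the large deviation estimate for $T$ shows that the stopping time has an exponential tail. Cylinders of length $n$ have width comparable to $\lambda^{-n}$, so $h<\log\lambda$. On the cylinder of a loop in $S$ of length $n$ we also get
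\begin{equation}\label{pliss}
g_n\le-n-N,\qquad g_n-g_m\le C_1-(n-m)\quad(0\le m\le n).
\end{equation}

Define a lower semicontinuous function $\Psi:\T^2\to[1,\infty]$ by
\[
\Psi(x):=\sum_{k\ge0}\exp g_k(T^{-k}x).
\]
Its graph is $f$-invariant. Let $X\subset R$ be the closure of the set of points whose past itinerary is a concatenation of loops in $S$. It is a union of unstable segments of $R$. By \eqref{pliss}, the $k$-th term of the series is at most $e^{C_1-k}$ on $X$, and its derivative in the unstable direction is $O(e^{-k})$ there. The Lipschitz constants of the terms and of these derivatives grow at most exponentially in $k$. So $\Psi$ and its unstable derivative are H\"older on $X$, with bounds independent of $N$.

Let $\Gamma^u$ consist of the graphs of $\Psi$ over the unstable segments in $X$. Let $\Gamma^s$ consist of the products of the stable segments of $R$ with $[0,K]$, where $K:=2e^{C_1}/(1-e^{-1})$. Let $\Lambda_a$ be the part of $\Lambda$ over the cylinder of $a\in S$. By \eqref{fiber} and \eqref{pliss}, the return maps send $[0,K]$ into itself, and (Y0), (Y1), (Y2) and (Y5) follow.

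The stable derivative of $g_n-g_m$ is $O(\lambda^{-m})$. So the derivative of $F_a$ along a stable disk is $O\bigl(\sum_{m=0}^ne^{m-n}\lambda^{-m}\bigr)$, where $n=\tau(a)$. Along an unstable disk, $J^uF_a=\lambda^n\,(j\circ F_a)/j$, where $j$ is the H\"older function giving the length element of the graphs. This proves (Y4). It also proves (Y3), because all loops in $S$ are long when $N$ is large.

Every liftable measure has $\lambda^+=\log\lambda$. Hence $h_{\mu_1}(f)=\log\lambda>h$, and $P_L(\varphi_t)=(1-t)\log\lambda$ by Ruelle's inequality. The measure $\mu_1$ lives on the graph of $\Psi$. Its projection to $\T^2$ therefore has entropy $\log\lambda$ and is the area.

On the dense unstable manifold of $0$ we have $\Psi=\infty$. By lower semicontinuity, $\supp\mu_1$ contains $\T^2\times\{\infty\}$. Let $\mu$ be the area on this invariant torus. It has entropy $\log\lambda$ and two positive exponents, $\log\lambda$ and $-\int g$. By Lemma~\ref{basic} it is not liftable, and it satisfies the stated relations.
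\end{proof}

\end{document}
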